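\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\bd}{\mathbf d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title{A Linear Homotopy to the Chern Character of a Semifinite Spectral Triple}
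\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carey, Phillips, Rennie and Sukochev showed that the resolvent cocycle of a
smooth, finitely summable, semifinite spectral triple represents the Chern
character times a simple pole, up to holomorphic terms. They deduced that the
residue cocycle represents the Chern character. We give a short proof of both
theorems, based on a single bounded perturbation of the unbounded operator. It
treats both parities, and invertible and non-invertible operators, at once. We
also discuss when the resulting coboundary can be chosen continuous.
\end{abstract}

\maketitle

\section{Introduction}

The local index theorem of Connes and Moscovici \cite{CM2} expresses the Chern
character of a spectral triple $(\A,\HH,\D)$ by residues of zeta functions.
Carey, Phillips, Rennie and Sukochev extended the index formula to semifinite
von Neumann algebras by means of their resolvent cocycle \cite{CPRS2,CPRS3}. In
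\cite{CPRS4} they identified the classes of the resolvent and residue cocycles
with the Chern character. That identification is our subject.

The difficulty is to pass from $\D$ to its phase $F$. The established route is
the homotopy $\D|\D|^{-u}$, $0\le u\le1$. It is used for the JLO cocycle
\cite{JLO} in \cite{CM1} and, in the semifinite case, in \cite{La}. It is used
for cocycles built from resolvents in \cite{H,CPRS4,CGRS}. The order of the
operator changes along this path and the derivative contains $\log|\D|$, so that
even differentiability in trace norm takes work. The proof in \cite{CPRS4} needs
two further deformations, one replacing $1+\D^2$ by $\D^2$ and one removing the
assumption that $\D$ is invertible. Related accounts of the residue cocycle,
through a renormalised eta cochain and through the Radul cocycle, are given by
Perrot \cite{P} and Rodsphon \cite{R}.

We do not deform $\D$ into $F$. We add a multiple of $F$ to it, putting
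$$X=t\D+uF,\qquad 0\le u<\infty .$$
For fixed $t>0$ this is a bounded perturbation of $t\D$, and
$X^2\ge t^2\D^2+u^2$. The JLO cocycle of $X$ therefore vanishes at $u=\infty$,
and the transgression formula writes the truncated JLO cocycle of $t\D$ as a
coboundary plus one term of top degree. As $t\to0$ that term tends to the Chern
character of $F$, with error $O(t^\epsilon)$. A Mellin transform in $t$ then
gives the theorems. The argument has the following advantages.

$\bullet$ There is one homotopy and one transgression formula. Every estimate
comes from the elementary Lemma \ref{est}.

$\bullet$ No separate step is needed when zero is in the spectrum of $\D$.

$\bullet$ We continue analytically only the zeta functions which occur in the
residue cocycle. The cocycle property of the residue cocycle is a consequence of
the proof.

Most ingredients are known. The transgression formula is that of Getzler and
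Szenes \cite{GS}, and we derive it with superconnections, following Quillen
\cite{Q} and Getzler \cite{G}. The idea of truncating the JLO cocycle by a
transgression, and the computation of the Chern character along the ray $uF$,
come from \cite{CM1}. Higson \cite{H} relates his cocycle to the JLO cocycle by a
Mellin transform, and the expansion in Lemma \ref{expand} goes back to
\cite{CM2}. What I have not found in the literature is the use of $t\D+uF$, with
the estimate of Proposition \ref{key}. Apart from basic facts of cyclic theory,
everything we use is proved below.

Sections 2 and 3 fix the notation, and Section 4 states the two theorems. Their
proofs are in Section 5. Section 6, on which those proofs do not depend,
concerns continuity of cochains. In the theorem on the resolvent cocycle all
cochains are continuous. In the theorem on the residue cocycle the cobounding
cochain is continuous provided the transgression cochain also has an analytic
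continuation, which is implicit in \cite{CPRS4} when residues of that cochain
are taken. An example shows that isolated spectral dimension alone does not
give a continuous cobounding cochain.

\section{Definitions and Background}

\subsection{Semifinite spectral triples}

Let $\NN$ be a von Neumann algebra on $\HH$ with a faithful normal semifinite
trace $\tau$, and write $\|A\|_1=\tau(|A|)$. Let $\A\subset\NN$ be a unital
$*$-subalgebra and $\D$ a self-adjoint operator affiliated to $\NN$. Put
$$da=[\D,a],\qquad \Lambda=(1+\D^2)^{1/2},\qquad \delta=[\Lambda,\cdot\,],\qquad
OP^0=\bigcap_{n\ge0}\operatorname{dom}\delta^n\subset\NN .$$

Throughout, $(\A,\HH,\D)$ is a {\bf $QC^\infty$ spectral triple} of finite
{\bf spectral dimension} $q\ge1$. This means that $a,da\in OP^0$ for all
$a\in\A$, and that $q=\inf\{p:\tau(\Lambda^{-p})<\infty\}$. The triple is
{\bf even}, and $P=0$, if we are given a self-adjoint unitary $\gamma\in\NN$
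commuting with $\A$ and anticommuting with $\D$. Otherwise it is {\bf odd}, and
we put $P=1$ and $\gamma=1$. The seminorms $\|\delta^n(a)\|$ and
$\|\delta^n(da)\|$ define the {\bf $\delta$-topology} on $\A$.

Let $M$ be the integer of parity $P$ with $q-1<M\le q+1$. We fix $\epsilon$ with
$$0<\epsilon<1,\qquad M+1-\epsilon>q .$$

\subsection{The pseudodifferential calculus}

For $k\in\Z$ let $OP^k=\Lambda^kOP^0$, acting on
$\bigcap_n\operatorname{dom}\Lambda^n$. We have
$$\Lambda A\Lambda^{-1}=A+\delta(A)\Lambda^{-1},\quad
\Lambda^{-1}A\Lambda=A-\Lambda^{-1}\delta(A),\quad
[\D^2,A]=\Lambda\delta(A)+\delta(A)\Lambda .$$
Hence conjugation by $\Lambda^{\pm1}$ preserves $OP^0$, and
$OP^jOP^k\subset OP^{j+k}$, $\delta(OP^k)\subset OP^k$ and
$[\D^2,OP^k]\subset OP^{k+1}$. We write $A^{(n)}$ for the $n$-fold commutator
$[\D^2,\cdots[\D^2,A]\cdots]$. Let $\Delta_m$ be the simplex $\sigma_j\ge0$,
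$\sigma_0+\dots+\sigma_m=1$, with its measure $d\sigma$ of mass $1/m!$.

\begin{lemma}\label{est}
Let $A_j\in OP^{k_j}$ for $0\le j\le m$, and let $k=k_0+\dots+k_m$.

1) If $E_0,\dots,E_m$ are Borel functions of $\D^2$ of norm at most $1$, then for
each $i$
$$\|A_0E_0\cdots A_mE_m\|_1\le C\,\|\Lambda^kE_i\|_1 .$$

2) Let $p>q$ and $k+p\ge0$. If $t>0$, $\sigma\in\Delta_m$, and $Y\ge t^2\D^2$ is
a function of $\D^2$, then
$$\|A_0e^{-\sigma_0Y}\cdots A_me^{-\sigma_mY}\|_1\le C\min(t,1)^{-k-p}.$$

The constants do not depend on $E_j,t,\sigma,Y$. They are bounded by products of
finite sums of the seminorms $\|\delta^n(\Lambda^{-k_j}A_j)\|$.
\end{lemma}

\begin{proof}
For 1), write each $A_j$ as $\Lambda^{k_j}$ times an element of $OP^0$, and move
all powers of $\Lambda$ next to $E_i$. They commute with the $E_j$ and conjugate
$OP^0$ into itself, so all the other factors are bounded. For 2), choose $i$ with
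$\sigma_i\ge1/(m+1)$ and use 1) together with
$$\|\Lambda^ke^{-\sigma_iY}\|_1\le
\tau(\Lambda^{-p})\,\sup_x\,(1+x^2)^{(k+p)/2}e^{-t^2x^2/(m+1)}.$$
\end{proof}

Below, $Y$ will be a polynomial in two parameters with coefficients in $OP^2$.
Then $\Lambda^{-2n-2}e^{-\sigma_jY}$ is $C^n$ in norm, in the parameters and in
$\sigma_j\ge0$, and the missing powers of $\Lambda$ can be absorbed into $A_j$.
So the product in 2) is smooth in trace norm up to the boundary of $\Delta_m$. It
also stays trace class when multiplied on either side by powers of $\Lambda$. We
may therefore differentiate under the trace and permute factors cyclically.

\section{Cyclic Cohomology and the Chern Character}

Let $\tilde\A=\A\oplus\C\one$ be $\A$ with a new unit adjoined. For $m\ge1$ let
$C^m$ be the space of multilinear functionals $\psi(a_0,\dots,a_m)$ on $\tilde\A$
which vanish when $a_j=\one$ for some $j\ge1$. Let $C^0$ be the space of linear
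functionals on $\A$. Continuity, which always refers to the $\delta$-topology, is
mentioned when it is meant. For $\psi\in C^m$ put
\begin{align*}
(b\psi)(a_0,\dots,a_{m+1})&=\sum_{j=0}^m(-1)^j\psi(a_0,\dots,a_ja_{j+1},\dots,a_{m+1})\\
&\qquad+(-1)^{m+1}\psi(a_{m+1}a_0,a_1,\dots,a_m),\\
(B\psi)(a_0,\dots,a_{m-1})&=\sum_{j=0}^{m-1}(-1)^{(m-1)j}
\psi(\one,a_j,\dots,a_{m-1},a_0,\dots,a_{j-1}).
\end{align*}
The cohomology of $b+B$ at $C^n\oplus C^{n-2}\oplus\cdots$ is the {\bf cyclic
cohomology} $HC^n(\A)$, and the direct limit under $n\mapsto n+2$ is periodic
cyclic cohomology. Two subcomplexes have the same cohomology
\cite[Sections 2.1, 2.2]{Lo}. One is the normalised $(b,B)$ bicomplex of the
unital algebra $\A$, in which $\one$ is identified with the unit of $\A$. The
other consists of the cyclic cochains on $\A$, extended by $\psi(\one,\dots)=0$.
The resolvent and residue cocycles lie in the first, and the Chern character in
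the second.

As in \cite{Co,CPRS4}, the Chern character is defined on the {\bf double}
$\HH\oplus\HH$. There $\one$ acts as the identity, the grading in the even case
is $\gamma\oplus(-\gamma)$, and
$$a\mapsto\begin{pmatrix}a&0\\0&0\end{pmatrix},\qquad
\D_\mu=\begin{pmatrix}\D&\mu\\ \mu&-\D\end{pmatrix},\qquad
F=\D_\mu|\D_\mu|^{-1}.$$
Here $\mu\ne0$ is a fixed real number, and $\D_\mu^2=\D^2+\mu^2$. If $\D$ is
invertible we also allow $\mu=0$, which amounts to using $\D|\D|^{-1}$ on $\HH$.
We keep the notation $\gamma,\tau,\Lambda,OP^k$ on the double. Clearly $F^2=1$,
$F$ commutes with $\Lambda$, and
\begin{equation}\label{anti}
\D_0F+F\D_0=2\D^2|\D_\mu|^{-1}.
\end{equation}
Since $|\D_\mu|-\Lambda$ is a bounded function of $\D^2$, we also have
\begin{equation}\label{comm}
[F,a]=\big([\D_\mu,a]-F[\,|\D_\mu|,a]\big)|\D_\mu|^{-1}\in OP^{-1}.
\end{equation}

\begin{defn}
The {\bf Chern character} of $(\A,\HH,\D)$ is the class of Connes' cyclic cocycle
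\cite{Co}, which in the $(b,B)$ normalisation is
$$Ch_F(a_0,\dots,a_M)=(\sqrt{2i})^P\,\frac{\Gamma(M/2+1)}{2\cdot M!}\,
\tau\big(\gamma F[F,a_0]\cdots[F,a_M]\big).$$
\end{defn}

\section{The Theorems on the Resolvent and Residue Cocycles}

\subsection{The resolvent cocycle}

In place of the variable $r$ of \cite{CPRS4} we use $z=r-(1-q)/2$, so that the
critical point is $z=0$. Let $R_s(\lambda)=(\lambda-(1+s^2+\D^2))^{-1}$. Let $l$
be a vertical line in the strip $0<\re\lambda<1/2$, oriented downwards.

\begin{defn}
The {\bf resolvent cocycle} $\phi^z$ has components $\phi^z_m$ for
$m=P,P+2,\dots,M$, where $\phi^z_m(a_0,\dots,a_m)$ is
$$\eta_m\int_0^\infty s^m\,\tau\Big(\frac{\gamma}{2\pi i}\int_l\lambda^{-z-1/2}
a_0R_s(\lambda)\,da_1\,R_s(\lambda)\cdots da_m\,R_s(\lambda)\,d\lambda\Big)ds$$
and $\eta_m=(-\sqrt{2i})^P\,2^{m+1}\Gamma(m/2+1)/m!$.
\end{defn}

Lemma \ref{mellin} will show that the integral converges for large $\re z$ and
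defines a function holomorphic for $\re z>(q-m)/2$.

\subsection{The residue cocycle}

For a multi-index $k=(k_1,\dots,k_m)$ put $|k|=k_1+\dots+k_m$,
$k!=k_1!\cdots k_m!$, and
\begin{gather*}
\alpha(k)^{-1}=k!\,(k_1+1)(k_1+k_2+2)\cdots(|k|+m),\\
\omega_k=a_0\,(da_1)^{(k_1)}\cdots(da_m)^{(k_m)},\qquad
\zeta_k(z)=\tau\big(\gamma\,\omega_k\,(1+\D^2)^{-z-|k|-m/2}\big).
\end{gather*}
Let $\FF$ be the space of holomorphic functions on $\re z>q/2$. Let $\FF_0$ be
the subspace of those which continue to a deleted neighbourhood of $0$. The
singularity at $0$ may be essential. So that residues are unambiguous,
continuation is understood along one fixed route in $\re z>0$, with poles allowed
on the way.

\begin{defn}
The triple has {\bf isolated spectral dimension} if all the functions $\zeta_k$
lie in $\FF_0$. The {\bf residue cocycle} $\phi=(\phi_m)_{m=P,P+2,\dots,M}$ is
then given by
$$\phi_m(a_0,\dots,a_m)=(\sqrt{2\pi i})^P\!\sum_{|k|\le M-m}\!(-1)^{|k|}\alpha(k)\,
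\res_{z=0}\frac{\Gamma(z+|k|+m/2)}{\Gamma(z+1-P/2)}\,\zeta_k(z).$$
\end{defn}

With $h=|k|+(m-P)/2$, the quotient of Gamma functions is
$\prod_{j=0}^{h-1}(z+j+1/2)$ in the odd case and $z^{-1}\prod_{j=0}^{h-1}(z+j)$
in the even case. Expanding it in powers of $z$ gives the formulas of
\cite{CPRS2,CPRS3} in terms of the numbers $\sigma_{h,j}$ and the functionals
$\tau_j$. The constant $\sqrt{2\pi i}$ belongs to the odd case only.

\subsection{Statement of the theorems}

\begin{thm}\label{A}
Let $(\A,\HH,\D)$ be a $QC^\infty$ semifinite spectral triple, even or odd, of
finite spectral dimension $q\ge1$. There is a cochain
$\Theta^z\in C^{M-1}\oplus C^{M-3}\oplus\cdots$, holomorphic for $\re z>q/2$,
such that
$$\phi^z-\frac1z\,Ch_F-(b+B)\Theta^z$$
extends holomorphically to $\re z>-\epsilon/2$. Both $\Theta^z$ and this
extension are continuous cochains, locally uniformly in $z$.
\end{thm}

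\begin{thm}\label{B}
If the triple also has isolated spectral dimension, then
$\phi=Ch_F+(b+B)\theta$ for some $\theta\in C^{M-1}\oplus C^{M-3}\oplus\cdots$.
Thus the residue cocycle represents the Chern character, in $HC^M(\A)$ and hence
in periodic cyclic cohomology.
\end{thm}

\section{The Two Cocycles Represent the Chern Character}

\subsection{Preamble}

We work on the double. For $t>0$ and $u\ge0$ let
$$X=t\D_0+uF .$$
Note that $\D_0=\D\oplus(-\D)$ need not be invertible. By \eqref{anti},
\begin{equation}\label{square}
X^2=u^2+Y,\qquad t^2\D^2\le Y\le t^2\Lambda^2+2tu\Lambda,
\end{equation}
where $Y=t^2\D^2+2tu\D^2|\D_\mu|^{-1}$ is a function of $\D^2$.

The usual device treats both parities together. In the even case operators are
graded by $\gamma$, and $\Str(A)=\tau(\gamma A)$. In the odd case all operators
are even, and we adjoin an odd symbol $\mathbf e$ which commutes with them and
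has square $1$. We then replace $\D_0,F$ by $\mathbf e\D_0,\mathbf eF$ and set
$\Str(A+\mathbf eA')=\sqrt{2i}\,\tau(A')$. In both cases $\Str$ vanishes on graded
commutators and on elements of parity $1-P$, and
\begin{equation}\label{ch}
Ch_F(a_0,\dots,a_M)=\frac{\Gamma(M/2+1)}{2\cdot M!}\Str\big(F[F,a_0]\cdots[F,a_M]\big).
\end{equation}

A family of cochains is said to be $O(f)$ if, for $0<t\le1$ and $u\ge0$, its
values are bounded by $f$ times a fixed product of continuous seminorms of the
arguments.

\subsection{The transgression identity}

We use operator valued differential forms in $(t,u)$. The forms $dt$ and $du$
anticommute with odd operators and are pulled out of $\Str$ to the left. Let
$\bd=dt\,\partial_t+du\,\partial_u$, and with the graded commutator put
$$\nabla=\bd+[X,\cdot\,],\qquad K=X^2+\bd X,\qquad \bd X=dt\,\D_0+du\,F .$$
Then $\nabla$ is an odd derivation and $\bd\Str=\Str\nabla$. For $a\in\tilde\A$
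we have $\nabla a=[X,a]$ and $\nabla^2a=[K,a]$. As $X^2$ commutes with $\bd X$,
\begin{equation}\label{exp}
e^{-\sigma K}=e^{-\sigma u^2}e^{-\sigma Y}
\big(1-\sigma\,\bd X+\tfrac12\sigma^2(\bd X)^2\big).
\end{equation}
Also $\nabla(X^2)=\bd(X^2)=-\nabla(\bd X)$. This element commutes with $X^2$ and
with $\bd X$, so $\nabla e^{-\sigma K}=0$. Define
\begin{gather*}
\la A_0,\dots,A_m\ra=\int_{\Delta_m}
\Str\big(A_0e^{-\sigma_0K}\cdots A_me^{-\sigma_mK}\big)\,d\sigma,\\
\Omega_m(a_0,\dots,a_m)=\la a_0,\nabla a_1,\dots,\nabla a_m\ra,\qquad \Omega_{-1}=0 .
\end{gather*}

\begin{lemma}[compare \cite{GS,Q,G}]\label{trans}
For all $m\ge0$,
$$B\Omega_{m+1}(a_0,\dots,a_m)=\la\nabla a_0,\dots,\nabla a_m\ra,\qquad
\bd\Omega_m=b\Omega_{m-1}+B\Omega_{m+1}.$$
\end{lemma}

\begin{proof}
By graded cyclicity, the terms of $B\Omega_{m+1}(a_0,\dots,a_m)$, signs included,
are the brackets $\la\nabla a_0,\dots,\nabla a_j,1,\nabla a_{j+1},\dots,\nabla a_m\ra$
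for $0\le j\le m$. Inserting $1$ after the entry $\nabla a_j$ amounts to
multiplying the integrand on $\Delta_m$ by $\sigma_j$. Since $\sum\sigma_j=1$,
the first formula follows.

Write $A_0=a_0$ and $A_j=\nabla a_j$ for $1\le j\le m$, and read indices modulo
$m+1$. The Leibniz rule gives
\begin{align*}
b\Omega_{m-1}(a_0,\dots,a_m)
&=\sum_{j=1}^m(-1)^{j-1}\big(\la\dots,A_{j-1}a_j,A_{j+1},\dots\ra
-\la\dots,A_{j-1},a_jA_{j+1},\dots\ra\big)\\
&=\sum_{j=1}^m(-1)^{j-1}\la A_0,\dots,A_{j-1},[K,a_j],\dots,A_m\ra ,
\end{align*}
where the second line uses
$ae^{-sK}-e^{-sK}a=\int_0^se^{-\sigma K}[K,a]e^{-(s-\sigma)K}d\sigma$.
Finally, $\bd\Omega_m$ is computed by applying $\nabla$ to each entry in turn.
The entry $a_0$ contributes $B\Omega_{m+1}$. Since $\nabla^2a_j=[K,a_j]$, the
others contribute $b\Omega_{m-1}$.
\end{proof}

Separate the components by writing
\begin{equation}\label{comp}
\Omega_m=J_m-du\,T_m-dt\,U_m+dt\,du\,S_m .
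\end{equation}
Here $J_m$ and $S_m$ vanish unless $m$ has parity $P$, while $T_m$ and $U_m$
vanish if it does. The cochain $(J_m)$ is the JLO cocycle of $X$. In this
Section we need only the $du$ component of Lemma \ref{trans}:
\begin{equation}\label{du}
-\partial_uJ_m=bT_{m-1}+BT_{m+1}.
\end{equation}

\subsection{The homotopy to $u=\infty$}

Put $\Theta_m(t)=\int_0^\infty T_m(t,u)\,du$, and let
$$J(t)=\big(J_m(t,0)\big)_{m\le M},\qquad \Theta(t)=\big(\Theta_m(t)\big)_{m\le M-1}.$$

\begin{prop}\label{key}
We have $\Theta(t)=O(t^{-p})$ for every $p>q$, and
$$J(t)=Ch_F+(b+B)\Theta(t)+O(t^\epsilon).$$
\end{prop}

\begin{proof}
By \eqref{exp} and Lemma \ref{est} with $k=0$, both $J_m$ and $T_m$ are
$O\big((1+u)^me^{-u^2}t^{-p}\big)$. This proves the first claim. It also allows us
to integrate \eqref{du} over $0\le u<\infty$, which gives
$J_m(t,0)=b\Theta_{m-1}(t)+B\Theta_{m+1}(t)$. Hence
$$J(t)=(b+B)\Theta(t)+B\Theta_{M+1}(t),$$
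and it remains to show that $B\Theta_{M+1}(t)=Ch_F+O(t^\epsilon)$.

Take $p=M+1-\epsilon$ and write $E_j=e^{-\sigma_jY}$. By the first formula of
Lemma \ref{trans}, $BT_{M+1}(a_0,\dots,a_M)$ equals
\begin{equation}\label{top}
e^{-u^2}\sum_{j=0}^M(-1)^{j+1}\int_{\Delta_M}\sigma_j
\Str\big([X,a_0]E_0\cdots[X,a_j]FE_j\cdots[X,a_M]E_M\big)\,d\sigma .
\end{equation}
Expand each commutator as $t[\D_0,a]+u[F,a]$. By \eqref{comm}, a term with
$n\ge1$ factors of the first kind has total order $n-M-1$. By part 2) of Lemma
\ref{est} its supertrace is
$$O\big(t^nu^{M+1-n}\,t^{-(n-M-1)-p}\big)=O\big(u^{M+1-n}t^\epsilon\big).$$

In the terms with $n=0$ we replace the $E_j$ by $1$, one at a time. Considering
separately the parts of the spectrum where $t\Lambda\le1$ and $t\Lambda>1$, we get
from \eqref{square}
$$0\le1-E_j\le\min(1,Y)\le(1+2u)(t\Lambda)^\epsilon .$$
Thus $\|\Lambda^{-M-1}(1-E_j)\|_1\le(1+2u)\,t^\epsilon\,\tau(\Lambda^{-p})$. By
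part 1) of Lemma \ref{est}, each replacement changes the supertrace by
$O\big((1+u)^{M+2}t^\epsilon\big)$.

Now $F$ anticommutes with every $[F,a]$, so moving it to the front cancels the
sign $(-1)^{j+1}$. Since $\sum\sigma_j=1$, the expression \eqref{top} is
$$\frac{u^{M+1}e^{-u^2}}{M!}\Str\big(F[F,a_0]\cdots[F,a_M]\big)
+O\big((1+u)^{M+2}e^{-u^2}t^\epsilon\big).$$
Integrate in $u$, using $\int_0^\infty u^{M+1}e^{-u^2}du=\frac12\Gamma(M/2+1)$,
and compare with \eqref{ch}.
\end{proof}

\subsection{Mellin transforms}

At $u=0$ the operator $X$ is diagonal, so only the first copy of $\HH$
contributes to $J_m$. Thus for $m$ of parity $P$ we have
$J_m(t,0)=(\sqrt{2i})^P\,t^m\,\tau(\gamma G(t^2))$, where
$$G(v)=\int_{\Delta_m}a_0\,e^{-\sigma_0v\D^2}da_1\,e^{-\sigma_1v\D^2}\cdots
da_m\,e^{-\sigma_mv\D^2}\,d\sigma .$$
By Lemma \ref{est}, $\|G(v)\|_1\le C\min(v,1)^{-p/2}$ for every $p>q$. Let
$c(z)=\sqrt\pi/\Gamma(z+1/2)$. This is an entire function with $c(0)=1$.

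\begin{lemma}\label{mellin}
For large $\re z$,
$$\phi^z_m=c(z)\int_0^\infty v^{z-1}e^{-v}J_m(\sqrt v,0)\,dv ,$$
and the right hand side is holomorphic for $\re z>(q-m)/2$.
\end{lemma}

\begin{proof}
For $\lambda\in l$ we have
$R_s(\lambda)=-\int_0^\infty e^{v(\lambda-1-s^2-\D^2)}dv$, and therefore
$$a_0R_s(\lambda)\,da_1\cdots da_m\,R_s(\lambda)
=(-1)^{m+1}\int_0^\infty v^me^{v(\lambda-1-s^2)}G(v)\,dv .$$
Now integrate in $\lambda$, take the trace, and integrate in $s$, using
$$\frac1{2\pi i}\int_l\lambda^{-z-1/2}e^{v\lambda}d\lambda
=\frac{-v^{z-1/2}}{\Gamma(z+1/2)},\qquad
\eta_m\int_0^\infty s^me^{-vs^2}ds=\frac{(-\sqrt{2i})^P\sqrt\pi}{v^{(m+1)/2}}.$$
These are Laplace's integral for $1/\Gamma$ and the duplication formula. For
large $\re z$ the integral over $(\lambda,v)$ converges absolutely in operator
norm, and the one over $(s,v)$ in trace norm, so Fubini's theorem applies. The
last assertion follows from the bound on $\|G(v)\|_1$.
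\end{proof}

\begin{lemma}\label{expand}
Modulo functions holomorphic for $\re z>-\epsilon/2$,
$$\phi^z_m(a_0,\dots,a_m)=(\sqrt{2i})^Pc(z)\sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,
\Gamma(z+|k|+m/2)\,\zeta_k(z).$$
\end{lemma}

\begin{proof}
In the coordinates $x_j=\sigma_0+\dots+\sigma_{j-1}$, the number
$\tau(\gamma G(v))$ is the integral over $0\le x_1\le\dots\le x_m\le1$ of
$$f(x)=\tau\big(\gamma a_0\,e^{-x_1v\D^2}da_1\,e^{-(x_2-x_1)v\D^2}\cdots
da_m\,e^{-(1-x_m)v\D^2}\big).$$
Differentiation in $x_j$ applies $-v[\D^2,\cdot\,]$ to the factor $da_j$. So
$\partial^kf(0)=(-v)^{|k|}\tau(\gamma\omega_ke^{-v\D^2})$. By Lemma \ref{est} with
$p=M+1-\epsilon$, the derivatives of $f$ of order $n=M+1-m$ are bounded on the
simplex by $Cv^n\min(v,1)^{-(n+p)/2}$. The integral of $x^k/k!$ over the simplex
is $\alpha(k)$. Taylor's formula at $x=0$ therefore gives
$$v^{m/2}\tau(\gamma G(v))=\sum_{|k|\le M-m}(-1)^{|k|}\alpha(k)\,
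v^{|k|+m/2}\,\tau(\gamma\omega_ke^{-v\D^2})+\rho(v).$$
Here $|\rho(v)|\le Cv^{(m+n-p)/2}=Cv^{\epsilon/2}$ for $v\le1$, and $\rho$ grows
at most polynomially. Multiply by $v^{z-1}e^{-v}$, integrate, and apply Lemma
\ref{mellin}.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[Proof of Theorem \ref{A}]
For a function $f$ on $(0,1]$ put
$$\MM f(z)=c(z)\int_0^1v^{z-1}e^{-v}f(\sqrt v)\,dv .$$
If $f=O(t^\beta)$, then $\MM f$ is holomorphic for $\re z>-\beta/2$, with locally
uniform bounds by the same seminorms. The function $\MM1-1/z$ is holomorphic for
$\re z>-1$, and $\phi^z-\MM J(z)$ is entire by Lemma \ref{mellin}. Apply $\MM$ to
Proposition \ref{key} and take $\Theta^z=\MM\Theta(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $g=1$ in the odd case and $g(z)=1/(c(z)\Gamma(z+1))$ in the even case. Then
$g$ is holomorphic for $\re z>-1/2$ and $g(0)=1$. By Lemma \ref{expand}, the
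cochain $g(z)\phi^z$ takes its values in $\FF_0$, and its residue at $0$ is
$\phi$.

Extend $\res_{z=0}:\FF_0\to\C$ to a linear functional $L$ on $\FF$. Since $b$ and
$B$ are given by finite sums, they commute with $L$. Multiply the cochain in
Theorem \ref{A} by $g$ and apply $L$. The result is
$$\phi-Ch_F-(b+B)L\big(g(z)\Theta^z\big)=0 .$$
\end{proof}

\section{A Corollary, and Continuity of the Coboundary}

Coboundaries vanish on cycles, and the top component of $(b+B)\Theta^z$ is a
Hochschild coboundary. So Theorem \ref{A} has the following consequence, as in
\cite{CPRS4}, without any hypothesis on zeta functions.

\begin{cor}
Let $y$ be a $(b,B)$ cycle of parity $P$, or a Hochschild $M$-cycle. Then
$\phi^z(y)-Ch_F(y)/z$ extends holomorphically to $\re z>-\epsilon/2$.
\end{cor}

We turn to the continuity of $\theta$ in Theorem \ref{B}. With $U_m$ as in
\eqref{comp}, let $U(t)=(U_m(t,0))_{m\le M-1}$ and
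$$\Phi^z=\frac{c(z)}2\int_0^\infty v^{z-1/2}e^{-v}\,U(\sqrt v)\,dv .$$
By the computation in Lemma \ref{mellin}, this is the transgression cochain of
\cite{CPRS4} formed with $R_s(\lambda)$. It contains one extra factor $\D$, so the
definition of isolated spectral dimension says nothing about its continuation.

\begin{prop}\label{cont}
1) The cocycles $Ch_F$ for different $\mu$ differ by coboundaries of continuous
cochains.

2) In Theorem \ref{B}, suppose that each $\Phi^{z+n}$, $n=0,1,\dots$, continues to
a deleted neighbourhood of $0$ as a family of continuous cochains, locally
uniformly in $z$. Then $\theta$ can be chosen continuous.
\end{prop}

\begin{proof}
The $dt\,du$ component of Lemma \ref{trans} is
$\partial_uU_m-\partial_tT_m=bS_{m-1}+BS_{m+1}$. Integrate in $u$, sum over
$m\le M-1$, and apply $b+B$. With $\Sigma(t)=\int_0^\infty S_M(t,u)\,du$ this gives
\begin{equation}\label{second}
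(b+B)\,\partial_t\Theta=-(b+B)(U+B\Sigma).
\end{equation}
We claim that $\Sigma=O(t^{\epsilon-1})$. Each term of $S_M$ comes from two
factors $\bd X$. If $W$ is the product standing between them, then
$\bd X\,W\,\bd X=\pm dt\,du\,(\D_0WF-FW\D_0)$. The operator $Z=\D_0-F\Lambda$
lies in $OP^0$, and
$$\D_0WF-FW\D_0=F\delta(W)F+ZWF-FWZ .$$
Expanding $\delta(W)$ by the Leibniz rule, we see that a term with $n$ factors
$t[\D_0,a]$ and $M-n$ factors $u[F,a]$ has total order $n-M$. By Lemma \ref{est}
with $p=M+1-\epsilon$ it is $O(u^{M-n}e^{-u^2}t^{\epsilon-1})$, which proves the
claim.

Thus $\theta_0=\Theta(1)+\int_0^1B\Sigma(t)\,dt$ is a continuous cochain. Put
$V(t)=\int_t^1U(s)\,ds$. Integrating \eqref{second} and using Proposition
\ref{key}, we get
$$J(t)=Ch_F+(b+B)\big(\theta_0+V(t)\big)+O(t^\epsilon).$$
As $J$ and $V$ do not depend on $\mu$, neither does $Ch_F+(b+B)\theta_0$. This
proves 1).

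We may now take $\Theta^z=\MM(\theta_0+V)(z)$ in Theorem \ref{A}. Put
$I=\MM V/c$. Integration by parts gives $zI(z)=I(z+1)+\Phi^z/c(z)$, up to an
entire family of continuous cochains. For large $n$ the cochain $I(z+n)$ is
holomorphic for $\re z>-1$. By downward induction on $n$, the cochain $I(z)$
continues in the same sense as $\Phi^z$. So we may take
$\theta=\res_{z=0}g(z)\Theta^z$, which is a contour integral of continuous
cochains.
\end{proof}

Some additional hypothesis is necessary in 2), even in periodic cyclic cohomology
and for a complete algebra.

\begin{exam}
Cut $\N=\{0,1,\dots\}$ into consecutive intervals $I_1,I_2,\dots$ with
$|I_j|=4^j$, and put $\ell_n=2^{-j}$ for $n\in I_j$. Let $\A$ be the algebra of
bounded sequences $a$ such that $a'(n):=a(n+1)-a(n)$ is $O(\ell_n)$. Let
$\NN=\ell^\infty(\N,M_2(\C))$, with $\tau(A)=\sum_n\ell_n\operatorname{tr}A(n)$.
In the $n$-th block put
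$$a=\begin{pmatrix}a(n+1)&0\\0&a(n)\end{pmatrix},\qquad
\D=\frac1{\ell_n}\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.$$
Here $\delta=0$, so this is an even $QC^\infty$ triple and $\A$ is complete. We
have $q=1$ and $M=2$. The functions $\zeta_k$ vanish if $k\ne0$ or $m$ is odd, and
converge for $\re z>-1/2$ if $m\ge2$. For $m=0$ we get
$\sum_j2^{-j}(1+4^j)^{-z}\sum_{n\in I_j}a'(n)$, which also converges there because
the inner sums telescope. So the spectral dimension is isolated and $\phi_2=0$.
By part 1) of Proposition \ref{cont} we may take $\mu=0$, and then
$$\phi_0(a)=\sum_j2^{-j}\sum_{n\in I_j}a'(n),\qquad
Ch_F(a_0,a_1,a_2)=-\frac12\sum_n\ell_n\,a_0'(n)a_1'(n)a_2'(n).$$

Let $\A_N\cong\C^{N+1}$ consist of the sequences which are constant from $N$ on.
On $\A_N$, the normalised cochain
$$\psi(a_0,a_1)=\frac12\sum_n\ell_n\big(a_0(n)+a_0(n+1)\big)a_1'(n)$$
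satisfies $B\psi=\phi_0$ and $b\psi=-Ch_F$, as one checks term by term.

Suppose that $\phi-Ch_F=(b+B)\theta$ on $\A$, where $\theta$ is odd and has
finitely many components, all continuous. Then $\theta-\psi$ is an odd cocycle on
$\A_N$. It is a coboundary, since the odd cyclic cohomology of $\C^{N+1}$ is zero.
Let $w\in\A_N$ be the unitary $w(n)=\exp\big(i\sum_{k<\min(n,N)}\ell_k\big)$, and
put $\tilde w=\one+(w-1)$. Then $\theta$ and $\psi$ agree on the cycle
$\sum_{k\ge0}(-1)^kk!\,(\tilde w^*\otimes\tilde w)^{\otimes(k+1)}$ of \cite{G}.
Since $\|w\|=1$ and $\|dw\|\le1$, the value of $\theta$ on this cycle is bounded
independently of $N$. The value of $\psi$ is
$$\psi(w^*,w)=i\sum_{n<N}\ell_n\sin\ell_n ,$$
which is unbounded because $\sum_n\ell_n^2=\infty$. Hence no such $\theta$ exists.
\end{exam}

\begin{thebibliography}{CPRS4}

\bibitem[CGRS]{CGRS} A. L. Carey, V. Gayral, A. Rennie, F. A. Sukochev,
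\emph{Index theory for locally compact noncommutative geometries},
Mem. Amer. Math. Soc. {\bf 231} (2014); arXiv:1107.0805.

\bibitem[CPRS2]{CPRS2} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev,
\emph{The local index formula in semifinite von Neumann algebras I: Spectral
flow}, Adv. Math. {\bf 202} (2006), 451--516.

\bibitem[CPRS3]{CPRS3} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev,
\emph{The local index formula in semifinite von Neumann algebras II: The even
case}, Adv. Math. {\bf 202} (2006), 517--554.

\bibitem[CPRS4]{CPRS4} A. L. Carey, J. Phillips, A. Rennie, F. A. Sukochev,
\emph{The Chern character of semifinite spectral triples},
J. Noncommut. Geom. {\bf 2} (2008), 141--193; arXiv:math/0611227.

\bibitem[Co]{Co} A. Connes, \emph{Non-commutative differential geometry},
Publ. Math. IH\'ES {\bf 62} (1985).

\bibitem[CM1]{CM1} A. Connes, H. Moscovici, \emph{Transgression and the Chern
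character of finite-dimensional K-cycles}, Comm. Math. Phys. {\bf 155} (1993),
103--122.

\bibitem[CM2]{CM2} A. Connes, H. Moscovici, \emph{The local index formula in
noncommutative geometry}, Geom. Funct. Anal. {\bf 5} (1995), 174--243.

\bibitem[G]{G} E. Getzler, \emph{The odd Chern character in cyclic homology and
spectral flow}, Topology {\bf 32} (1993), 489--507.

\bibitem[GS]{GS} E. Getzler, A. Szenes, \emph{On the Chern character of a
theta-summable Fredholm module}, J. Funct. Anal. {\bf 84} (1989), 343--357.

\bibitem[H]{H} N. Higson, \emph{The residue index theorem of Connes and
Moscovici}, in Surveys in Noncommutative Geometry, Clay Math. Proc. {\bf 6},
Amer. Math. Soc., 2006.

\bibitem[JLO]{JLO} A. Jaffe, A. Lesniewski, K. Osterwalder, \emph{Quantum
K-theory I. The Chern character}, Comm. Math. Phys. {\bf 118} (1988), 1--14.

\bibitem[La]{La} A. Lai, \emph{On Type II noncommutative geometry and the JLO
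character}, arXiv:1003.4226.

\bibitem[Lo]{Lo} J.-L. Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem[P]{P} D. Perrot, \emph{Quasihomomorphisms and the residue Chern
character}, arXiv:0804.1048.

\bibitem[Q]{Q} D. Quillen, \emph{Algebra cochains and cyclic cohomology},
Publ. Math. IH\'ES {\bf 68} (1988), 139--174.

\bibitem[R]{R} R. Rodsphon, \emph{The Radul cocycle, the Chern--Connes character,
and manifolds with conical singularities}, J. Noncommut. Geom. {\bf 19} (2025),
1323--1342.

\end{thebibliography}

\end{document}
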